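\documentclass{amsart}
\usepackage{amssymb}
\renewcommand{\mod}{\operatorname{mod}\nolimits}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\End}{\operatorname{End}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\Ann}{\operatorname{Ann}\nolimits}
\newcommand{\Supp}{\operatorname{Supp}\nolimits}
\newcommand{\MaxSpec}{\operatorname{MaxSpec}\nolimits}
\newcommand{\HH}{\operatorname{HH}\nolimits}
\newcommand{\rrad}{\mathfrak{r}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\frakb}{\mathfrak{b}}
\renewcommand{\L}{\Lambda}
\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Support varieties and Fitting's lemma}
\author{Claude}
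\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the main results of Erdmann, Holloway,
Snashall, Solberg and Taillefer on support varieties for selfinjective
algebras. The new step is a direct proof that the variety of an
indecomposable module is connected: dividing one cohomology operator by
another produces an endomorphism, and Fitting's lemma gives the
decomposition. The analogue of Webb's theorem is deduced from one
inequality between lengths, with no assumption on the Nakayama functor.
\end{abstract}
\maketitle

\section*{Introduction}

Group cohomology attaches a homogeneous affine variety to each finite
dimensional modular representation of a finite group. The dimension of
this variety measures the growth of a minimal projective resolution,
and Carlson \cite{C} proved that the variety of an indecomposable module
is projectively connected. Snashall and Solberg \cite{SS} used
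Hochschild cohomology to define such varieties for finite dimensional
algebras. Erdmann, Holloway, Snashall, Solberg and Taillefer
\cite{EHSST} then showed that the principal theorems carry over under two
finiteness conditions. This paper gives a simpler proof of their results.

Let $\L$ be an indecomposable finite dimensional algebra over an
algebraically closed field $k$. Write $\rrad$ for its radical, and put
$S=\L/\rrad$ and $E(M)=\Ext^*_\L(M,S)$. We fix a graded subalgebra $H$ of
$\HH^*(\L)$ satisfying the conditions of \cite{EHSST}:
\begin{itemize}
\item[\textbf{Fg1}] $H$ is commutative and Noetherian, and
$H^0=\HH^0(\L)$;
\item[\textbf{Fg2}] $E(S)$ is a finitely generated $H$-module.
\end{itemize}
The variety $V_H(M)$ is the closed subset of $\MaxSpec H$ defined by
$\Ann_H E(M)$. The main results of \cite{EHSST} can be collected as
follows.

\begin{mainthm}
Assume \textbf{\emph{Fg1}} and \textbf{\emph{Fg2}}, and let $M$ be in
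$\mod\L$.
\begin{enumerate}
\item[(a)] The algebra $\L$ is Gorenstein, and $\dim V_H(M)$ is the
complexity of $M$. Triviality of $V_H(M)$ is equivalent to finite
projective dimension, and also to finite injective dimension.
\item[(b)] Every closed homogeneous subvariety of $\MaxSpec H$ is the
variety of a module.
\end{enumerate}
When $\L$ is selfinjective the following also hold.
\begin{enumerate}
\item[(c)] If $V_H(M)=V_1\cup V_2$, with $V_1$ and $V_2$ closed and
homogeneous and $V_1\cap V_2$ trivial, then $M\simeq M_1\oplus M_2$ with
$V_H(M_i)=V_i$.
\item[(d)] An indecomposable module is periodic if and only if its
variety is a line. A module of complexity one is a direct sum of periodic
modules and a projective module.
\item[(e)] The tree class of each component of the stable
Auslander--Reiten quiver is a Dynkin diagram $\mathbb A_n$, $\mathbb D_n$,
$\mathbb E_{6,7,8}$, a Euclidean diagram, or one of $\mathbb A_\infty$,
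$\mathbb D_\infty$, $\mathbb A_\infty^\infty$.
\end{enumerate}
\end{mainthm}

The main simplification is in (c). Carlson's method, followed in
\cite{EHSST} and \cite{Be}, first shows that there are no extensions
between modules whose varieties meet trivially. It then applies this to
an exact sequence relating the modules attached to two cohomology classes
and to their product. The proof in \cite{BPW} also rests on such a
vanishing theorem, while those in \cite{BIK,NVY} use localisation functors
on large triangulated categories. We need none of these. We write an
operator $z$ which is eventually injective on $E(M)$ as $z=x+y$, where $x$
vanishes on $V_1$ and $y$ vanishes on $V_2$. The function $x/z$ is then $0$ on
$V_1$ and $1$ on $V_2$, wherever it is defined. One long exact sequence
and an induction show that $x/z$ is induced by an endomorphism of a syzygy
of $M$, and Fitting's lemma finishes the proof. We have not found this
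argument in the literature. The use of an eventually injective operator
goes back to Eisenbud \cite{Ei}.

The first two sections prove (a) and (b). Here we claim no novelty: (a) is
the standard argument, and (b) is the argument of Avramov and Iyengar
\cite{AI}, written for modules rather than complexes. It replaces the
bimodule constructions and the Tate cohomology of \cite{EHSST}, and it sets
up the one exact sequence that we use afterwards. The third section proves
(c), in a form which also covers algebras that are not selfinjective.

The last section proves (d), by Eisenbud's method together with (c), and
then (e). In \cite{EHSST} part (e) requires the Nakayama functor to have
finite order on each indecomposable module, and the proof constructs
periodic modules in order to obtain a subadditive function. That the
extra hypothesis can be dropped is known, by Kerner and Zacharia \cite{KZ}
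for non-periodic components and by \cite{HPR} for periodic ones. We treat
all components at once by a short eigenvalue estimate. The idea of
restricting the shape of a component through the growth of its modules is
due to Webb \cite{W} and Zhang \cite{Z}.

We finish with notation. Conditions \textbf{Fg1} and \textbf{Fg2} are in
force throughout, and all $\L$-modules are finitely generated left
modules. We fix $\ell\geq1$ with $\rrad^\ell=0$. Syzygies $\Omega^jM$ are
taken in a minimal projective resolution $P_*\to M$, and the complexity
$c_\L(M)$ is the least integer $b\geq0$ with $\dim_kP_j=O(j^{b-1})$. Since
$H^0$ is local, $H$ has a unique maximal homogeneous ideal $\m$. The zero
set of an ideal $\fraka$ is $V_H(\fraka)$, and a variety is
\emph{trivial} if it equals $\{\m\}$. The variety of a nonzero module
contains $\m$. By convention we put $V_H(0)=\{\m\}$ and take all
homogeneous varieties to be nonempty.

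\section{Finite generation}

We first recall how $H$ acts. It acts on a projective bimodule resolution
of $\L$ by chain maps, up to homotopy, and hence on
\begin{equation}\label{eq:adj}
\Ext^*_\L(M,N)\simeq\Ext^*_{\L^e}(\L,\Hom_k(M,N)),
\end{equation}
where $\L^e$ is the enveloping algebra. Yoneda composition is $H$-bilinear
up to the usual signs \cite[Theorem 1.1]{SS}. If
$\operatorname{char}k\neq2$, then elements of odd degree in $H$ have square
zero, and replacing $H$ by its even part changes neither the hypotheses
nor the varieties. So we may assume that there are no signs:
\[
\eta(\phi\psi)=(\eta\phi)\psi=\phi(\eta\psi)
\]
for $\eta$ in $H$ and composable classes $\phi$, $\psi$. In particular, all
long exact sequences of $\Ext$ are $H$-linear.

For a finitely generated graded $H$-module $E$, put
$\Supp E=V_H(\Ann_HE)\cup\{\m\}$. This set does not change when finitely
many degrees of $E$ are removed. We use the following standard facts from
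commutative algebra (see \cite[\S1.5 and \S4.4]{BH}).
\begin{itemize}
\item[(G1)] The support of an extension is the union of the supports of
its two ends. For $\eta$ homogeneous of positive degree,
$\Supp(E/\eta E)=\Supp E\cap V_H(\eta)$.
\item[(G2)] The dimension of $\Supp E$ is the least integer $b\geq0$ with
$\dim_kE^j=O(j^{b-1})$. In particular, $\Supp E$ is trivial if and only if
$E$ is finite dimensional.
\item[(G3)] If $\Supp E$ is non-trivial, there is a homogeneous $z$ of
positive degree which is injective on $E$ in all large degrees and
satisfies $\dim(\Supp E\cap V_H(z))<\dim\Supp E$. Its powers have the same
properties.
\end{itemize}
Here (G1) comes from Nakayama's lemma and (G2) is the Hilbert--Serre
theorem. In (G3) one takes $z$ outside all associated primes of $E$ other
than $\m$.

\begin{lem}\label{lem:filter}
Let $M$ and $N$ be in $\mod\L$.
\begin{enumerate}
\item[(a)] The $H$-module $\Ext^*_\L(M,N)$ is finitely generated.
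\item[(b)] If an ideal $\fraka$ annihilates $E(M)$, then $\fraka^\ell$
annihilates $\Ext^*_\L(M,N)$.
\item[(c)] $V_H(S)=\MaxSpec H$.
\end{enumerate}
\end{lem}
\begin{proof}
The radical filtration of a module has at most $\ell$ layers, each a direct
summand of a sum of copies of $S$. The long exact sequences for the
filtrations of $M$ and $N$ give (a), and those for $N$ give (b).

As $k$ is algebraically closed, each simple $\L^e$-module is a direct
summand of $\Hom_k(S,S)$. Using \eqref{eq:adj} and a composition series of
the bimodule $\L$, we see that a power of $\Ann_HE(S)$ annihilates
$\Ext^*_{\L^e}(\L,\L)$. This contains $H$, so $\Ann_HE(S)$ is nilpotent,
which proves (c).
\end{proof}

\begin{thm}\label{thm:dim}
The algebra $\L$ is Gorenstein. For $M$ in $\mod\L$ we have
$\dim V_H(M)=c_\L(M)<\infty$, and the following are equivalent:
\emph{(i)} $V_H(M)$ is trivial; \emph{(ii)} $M$ has finite projective
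dimension; \emph{(iii)} $M$ has finite injective dimension.
\end{thm}
\begin{proof}
By minimality $E^j(M)=\Hom_\L(P_j,S)$, and the dimension of this space lies
between $\dim_kP_j/\dim_k\L$ and $\dim_kP_j\cdot\dim_k\L$. So (G2) gives the
dimension formula and the equivalence of (i) and (ii).

If $X$ is projective or injective, then $H^{>0}$ annihilates $1_X$, since
$\Ext^{>0}_\L(X,X)=0$. Hence it annihilates the finitely generated modules
$\Ext^*_\L(S,X)$ and $\Ext^*_\L(X,S)$, and these are finite dimensional.
Thus projective modules have finite injective dimension, and injective
modules have finite projective dimension. This says that $\L$ is
Gorenstein, and it gives the equivalence of (ii) and (iii).
\end{proof}

\section{Modules with given varieties}

Let $\theta_j$ in $\Ext^j_\L(M,\Omega^jM)$ be the class of the truncated
minimal resolution of $M$, with $\theta_0=1_M$. Dimension shifting is the
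$H$-linear map
\begin{equation}\label{eq:shift}
\Ext^i_\L(\Omega^jM,N)\to\Ext^{i+j}_\L(M,N),\qquad
\phi\mapsto\phi\theta_j.
\end{equation}
It is bijective for $i>0$ and surjective for $i=0$. When $N=S$ it is also
bijective for $i=0$, by minimality. Hence $E(\Omega^jM)\simeq E^{\geq j}(M)$
and $V_H(\Omega^jM)=V_H(M)$.

Let $\eta$ in $H$ be homogeneous of degree $n>0$. By \eqref{eq:shift} we
have $\eta1_M=\xi\theta_{n-1}$ for a unique extension
\begin{equation}\label{eq:K}
\xi\colon\quad0\to M\to K_\eta(M)\to\Omega^{n-1}M\to0.
\end{equation}
This construction is familiar from \cite{AGP,Be,EHSST}.

\begin{prop}\label{prop:K}
Put $K=K_\eta(M)$. For each $N$ in $\mod\L$ there is an exact sequence of
$H$-modules
\begin{multline*}
\Ext^*_\L(M,N)\xrightarrow{\ \eta\ }\Ext^{\geq n}_\L(M,N)
\xrightarrow{\ \rho\ }\Ext^{\geq1}_\L(K,N)\\
\longrightarrow\Ext^{\geq1}_\L(M,N)\xrightarrow{\ \eta\ }\Ext^*_\L(M,N),
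\end{multline*}
where $\rho$ lowers degrees by $n-1$. Moreover
$V_H(K)=V_H(M)\cap V_H(\eta)$.
\end{prop}
\begin{proof}
Take the long exact sequence of \eqref{eq:K}, and identify
$\Ext^{\geq1}_\L(\Omega^{n-1}M,N)$ with $\Ext^{\geq n}_\L(M,N)$ by
\eqref{eq:shift}. Up to sign, the connecting map becomes
$\phi\mapsto\phi\xi\theta_{n-1}=\eta\phi$.

Now let $N=S$. Apart from finitely many degrees, $E(K)$ is an extension of
the kernel of $\eta$ on $E(M)$ by $E(M)/\eta E(M)$. The second module has
support $V_H(M)\cap V_H(\eta)$ by (G1). The first is a submodule of $E(M)$
annihilated by $\eta$, so its support lies in the same set.
\end{proof}

\begin{thm}\label{thm:real}
For each proper homogeneous ideal $\fraka$ in $H$ there is a nonzero module
$M$ in $\mod\L$ with $V_H(M)=V_H(\fraka)$.
\end{thm}
\begin{proof}
The elements of degree zero in $\fraka$ are nilpotent. So
$V_H(\fraka)=V_H(\eta_1)\cap\dots\cap V_H(\eta_t)$ for some homogeneous
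elements $\eta_i$ of positive degree. By Lemma~\ref{lem:filter}(c) and
Proposition~\ref{prop:K} we can take $M=K_{\eta_t}\cdots K_{\eta_1}(S)$.
\end{proof}

\section{The variety of an indecomposable module is connected}

The next proposition is the heart of the paper.

\begin{prop}\label{prop:split}
Let $\fraka$ and $\frakb$ be homogeneous ideals in $H$ such that
$V_H(\fraka)\cap V_H(\frakb)$ is trivial. Suppose that $\fraka\frakb$
annihilates $E(M)$ in all large degrees. Then for some $j$ there is a
decomposition
\[
\Omega^jM=A\oplus B\qquad\text{with}\qquad\fraka E(A)=0=\frakb E(B).
\]
\end{prop}
\begin{proof}
We keep $\fraka$ and $\frakb$ fixed and use induction on $\dim V_H(M)$. If
$V_H(M)$ is trivial, then $\Omega^jM=0$ for some $j$. Otherwise choose $z$
for $E(M)$ as in (G3). The ideal $\fraka^\ell+\frakb^\ell$ has radical $\m$,
so after replacing $z$ by a power we have
\[
z=x+y,\qquad x\in\fraka^\ell,\quad y\in\frakb^\ell,
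\]
with all three elements homogeneous of the same degree $n$.

Put $K=K_z(M)$. By Proposition~\ref{prop:K} we have
$\dim V_H(K)<\dim V_H(M)$, and $\rho$ maps $E(M)$ onto $E(K)$ in large
degrees, since $z$ is injective there. So the induction hypothesis applies
to $K$, and gives $\Omega^iK=A'\oplus B'$ with
$\fraka E(A')=0=\frakb E(B')$. Choose $j\geq i+n$ so large that, for
$N=\Omega^jM$, the module $E(N)$ is annihilated by $\fraka\frakb$ and $z$ is
injective on it.

We now divide $x$ by $z$. For the class $\theta=\theta_j$ in
$\Ext^j_\L(M,N)$, write
\[
\rho(\theta)=(u,v)\quad\text{in}\quad
\Ext^{>i}_\L(K,N)\simeq\Ext^{>0}_\L(A',N)\oplus\Ext^{>0}_\L(B',N).
\]
Lemma~\ref{lem:filter}(b) gives $xu=0$ and $yv=0$. Also $zv=0$, because
$\rho(z\theta)=0$. Hence $xv=zv-yv=0$, and so $\rho(x\theta)=0$. By
exactness $x\theta=z\theta'$ for some $\theta'$ in $\Ext^j_\L(M,N)$, and by
\eqref{eq:shift} we have $\theta'=e\theta$ for some $e$ in $\End_\L(N)$.

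For $\phi$ in $E(N)$ it follows that $(x\phi)\theta=(z\phi e)\theta$.
Composition with $\theta$ is injective on $E(N)$, so
\[
x\phi=z\,\phi e\qquad\text{and}\qquad y\phi=z\,\phi(1-e).
\]
The left hand sides are annihilated by $\frakb$ and by $\fraka$,
respectively. As $z$ is injective on $E(N)$, we conclude that $\frakb$
annihilates $E(N)e$ and that $\fraka$ annihilates $E(N)(1-e)$. By Fitting's
lemma $N=A\oplus B$ for $e$-invariant submodules such that $e$ is nilpotent
on $A$ and invertible on $B$. Then $E(A)\subseteq E(N)(1-e)$ and
$E(B)\subseteq E(N)e$, as required.
\end{proof}

To return from a syzygy to the module itself we need a well-known fact.

\begin{lem}\label{lem:indec}
If $X$ is indecomposable and $\Ext^{>0}_\L(X,\L)=0$, then each $\Omega^jX$
is indecomposable or zero.
\end{lem}
\begin{proof}
The vanishing condition passes to $\Omega X$, so it is enough to treat
$j=1$. Let $P\to X$ be a projective cover. Since $\Ext^1_\L(X,P)=0$, any
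endomorphism $g$ of $\Omega X$ extends to $P$, and so induces an
endomorphism $f$ of $X$. If $f$ is invertible, then so is the extension to
$P$, and hence so is $g$. One of $f$ and $1-f$ is invertible, and therefore
so is one of $g$ and $1-g$. Thus $\End_\L(\Omega X)$ has no non-trivial
idempotent.
\end{proof}

\begin{thm}\label{thm:conn}
Suppose that $V_H(M)=V_1\cup V_2$, where $V_1$ and $V_2$ are closed
homogeneous varieties with trivial intersection.
\begin{enumerate}
\item[(a)] For some $j$ we have $\Omega^jM=N_1\oplus N_2$ with
$V_H(N_i)=V_i$.
\item[(b)] If $\Ext^{>0}_\L(M,\L)=0$, in particular if $\L$ is
selfinjective, then $M=M_1\oplus M_2$ with $V_H(M_i)=V_i$.
\end{enumerate}
\end{thm}
\begin{proof}
In both parts it is enough to find summands with varieties contained in
$V_1$ and $V_2$. Equality then follows, since the two varieties have union
$V_1\cup V_2$ and both contain $V_1\cap V_2=\{\m\}$.

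Choose homogeneous ideals $\fraka$ and $\frakb$ defining $V_1$ and $V_2$. By
the Nullstellensatz we may replace them by powers so that
$\fraka\frakb E(M)=0$. Proposition~\ref{prop:split} now gives (a). For (b),
apply the proposition to an indecomposable summand $X$ of $M$. By
Lemma~\ref{lem:indec} one of the two resulting summands of $\Omega^jX$ is
zero, so $V_H(X)$ lies in $V_1$ or in $V_2$. Group the indecomposable
summands of $M$ accordingly.
\end{proof}

The proof used \textbf{Fg2} only to know that $E(M)$ is finitely generated,
a property which passes to $K_z(M)$ by Proposition~\ref{prop:K}. So the
theorem holds for every module with this property, whether or not $\L$ is
Gorenstein.

\begin{remark}
The last theorem of the 2003 preprint version of \cite{EHSST} states (b)
without repeating the assumption that $\L$ is selfinjective. Some
assumption is necessary, as the following example shows.

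Let $\G=k[a,b]/(a^2,b^2)$ and $\L=\G\otimes_kk\mathbb A_2$, so that
$\L$-modules are homomorphisms of $\G$-modules. Let $H$ be generated by the
centre of $\L$ and the degree two periodicity classes $\alpha$, $\beta$ of
$k[a]/(a^2)$ and $k[b]/(b^2)$. By the K\"unneth formula \textbf{Fg1} and
\textbf{Fg2} hold, $\MaxSpec H$ is the plane with coordinates $\alpha$,
$\beta$, and the varieties of the modules $(\G/(a)\to0)$ and $(0\to\G/(b))$
are the two axes. These modules have an extension $M=(\G/(a)\to\G/(b))$,
given by $1\mapsto a$. It is indecomposable, being a nonzero map between
indecomposable $\G$-modules. In a short exact sequence the variety of each
term lies in the union of the other two, so $V_H(M)$ is the union of the
axes.
\end{remark}

\section{Periodic modules and Webb's theorem}

From now on $\L$ is selfinjective. A nonzero module $M$ is \emph{periodic}
if $\Omega^nM\simeq M$ for some $n>0$. A \emph{line} is an irreducible closed
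homogeneous variety of dimension one.

\begin{thm}\label{thm:per}
For an indecomposable module $M$ the following are equivalent:
\emph{(i)} $M$ is periodic; \emph{(ii)} $c_\L(M)=1$; \emph{(iii)} $V_H(M)$ is
a line. Consequently every module of complexity one is a direct sum of
periodic modules and a projective module.
\end{thm}
\begin{proof}
Clearly (i) implies (ii). If (ii) holds, then by Theorem~\ref{thm:dim} the
variety $V_H(M)$ is a finite union of lines. Distinct lines meet only in
$\m$, so there is just one by Theorem~\ref{thm:conn}.

Assume (iii). Then $M$ is not projective. Choose a homogeneous $z$ of degree
$n>0$ which does not vanish on $V_H(M)$. By Proposition~\ref{prop:K} the
module $K_z(M)$ has trivial variety. It therefore has finite projective
dimension, and so is projective. Now \eqref{eq:K} shows that $M$ is the
direct sum of $\Omega^nM$ and a projective module. Hence $M\simeq\Omega^nM$.

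For the last claim, note that each non-projective indecomposable summand of
a module of complexity one again has complexity one.
\end{proof}

We turn to the stable Auslander--Reiten quiver, for which we use three
classical results.

First, by Riedtmann's theorem \cite{R} (see \cite[\S4.15]{B}), each component
is covered, as a valued translation quiver, by $\Z T$ for a valued tree $T$,
its tree class. As $k$ is algebraically closed the valuation is symmetric,
and we view $T$ as a locally finite graph with $a_{vw}$ edges between $v$
and $w$. After colouring the vertices of $T$ alternately even and odd, the
vertices of $\Z T$ are the pairs $(n,v)$ with $n$ of the same parity as $v$.
There are $a_{vw}$ arrows $(n+1,w)\to(n,v)$, and $\tau(n,v)=(n+2,v)$.

Second, $\tau\simeq\nu\Omega^2$, where the Nakayama functor $\nu$ is an
autoequivalence of $\mod\L$ \cite[IV.3]{ARS}. Hence $\tau^mX$ and
$\Omega^{2m}X$ have the same length for $X$ indecomposable and
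non-projective.

Third, the finite connected graphs without loops whose adjacency matrix has
largest eigenvalue less than $2$ are the Dynkin diagrams $\mathbb A_n$,
$\mathbb D_n$, $\mathbb E_{6,7,8}$. Those with largest eigenvalue equal to
$2$ are the corresponding Euclidean diagrams, including the double edge
(see \cite{Sm} and \cite[\S1.4]{GHJ}).

\begin{thm}\label{thm:webb}
The tree class $T$ of a component of the stable Auslander--Reiten quiver of
$\L$ is a Dynkin diagram $\mathbb A_n$, $\mathbb D_n$, $\mathbb E_{6,7,8}$, a
Euclidean diagram, or one of $\mathbb A_\infty$, $\mathbb D_\infty$,
$\mathbb A_\infty^\infty$.
\end{thm}
\begin{proof}
Let $d_n(v)$ be the length of the module at $(n,v)$, and put $d_n(v)=0$ when
$n$ and $v$ have different parity. Counting lengths in almost split
sequences gives
\[
d_{n-1}(v)+d_{n+1}(v)\geq\sum_wa_{vw}\,d_n(w)\qquad\text{for all $n$ and $v$.}
\]
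Let $T'$ be a finite connected full subgraph of $T$ with at least one edge.
Let $\lambda$ be the largest eigenvalue of its adjacency matrix, and let
$(c_v)$ be a positive eigenvector for $\lambda$. Since this matrix is
symmetric, the numbers $u_n=\sum_{v\in T'}c_vd_n(v)$ satisfy
\[
u_{n-1}+u_{n+1}\geq\lambda u_n.
\]
They are at least $\min_vc_v>0$, as both parities occur in $T'$. They grow
at most polynomially as $n\to\infty$, because all modules have finite
complexity. So $U(t)=\sum_{n\geq1}u_nt^n$ converges for $0<t<1$ and tends to
infinity as $t\to1$. Multiplying the inequality by $t^n$ and summing over
$n\geq1$ yields
\[
(\lambda-t-t^{-1})\,U(t)\leq u_0.
\]
Letting $t\to1$ we find that $\lambda\leq2$.

Thus each finite connected full subgraph of $T$ is Dynkin or Euclidean,
which settles the case where $T$ is finite. Enlarging a connected graph
strictly increases its largest eigenvalue. So if $T$ is infinite, none of
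these subgraphs is Euclidean. Then $T$ is an increasing union of diagrams of
types $\mathbb A_n$ and $\mathbb D_n$, and hence is $\mathbb A_\infty$,
$\mathbb A_\infty^\infty$ or $\mathbb D_\infty$.
\end{proof}

Theorems \ref{thm:dim}, \ref{thm:real}, \ref{thm:conn}, \ref{thm:per} and
\ref{thm:webb} give parts (a)--(e) of the theorem in the introduction.

\end{document}
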